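\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\Lp}{\mathrm{Lp}}
\newcommand{\Lpc}{\mathrm{Lp}^c}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\pcf}{\mathrm{pcf}}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\ADL}{\mathsf{AD}^{L(\mathbb R)}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\pf}{\medskip\noindent{\sc Proof.} }
\newcommand{\eop}{\hfill$\square$\bigskip}
\newcommand{\claim}[1]{\bigskip\noindent{\bf #1.} }

\begin{document}

\begin{center}
{\Large\bf Cardinal arithmetic and determinacy in $L(\mathbb R)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent If $2^{\aleph_1}<\aleph_\omega$ and $\aleph_\omega^{\aleph_0}>\aleph_{\omega_1}$, then the Axiom of Determinacy holds in $L(\mathbb R)$. The same follows if $\mathsf{GCH}$ holds on a stationary and co-stationary subset of a singular cardinal of uncountable cofinality. This settles the problem raised at the end of \cite{Sch}. Gitik, Schindler and Shelah had derived Projective Determinacy from these hypotheses.
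\end{abstract}

Background on pcf theory may be found in \cite{AM} and \cite{BM}. By a theorem of Shelah, $2^{\aleph_\omega}<\aleph_{\omega_4}$ whenever $\aleph_\omega$ is a strong limit cardinal. It is unknown whether $\omega_4$ can be replaced by $\omega_1$ here, and one wants to know how strong a counterexample would have to be. Gitik and Mitchell \cite{GM} obtained a sharp for a strong cardinal from it. Schindler \cite{Sch} obtained a Woodin cardinal, using a measurable cardinal in $V$, and proposed Projective Determinacy and $\ADL$ as the next goals. The first goal was reached in \cite{GSS}, which also treats a hypothesis suggested by Silver's theorem.

\begin{thm}\label{gss} {\em (\cite[Theorems 1.1 and 1.4]{GSS})}
Each of the following implies Projective Determinacy.

{\rm (A)} $2^{\aleph_1}<\aleph_\omega$ and $\aleph_\omega^{\aleph_0}>\aleph_{\omega_1}$.

{\rm (B)} There is a singular cardinal $\kappa$ of uncountable cofinality such that $\{\alpha<\kappa : 2^\alpha=\alpha^+\}$ is stationary and co-stationary.
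\end{thm}

We shall reach the second goal.

\begin{thm}\label{main}
Each of {\rm (A)} and {\rm (B)} implies $\ADL$. In particular, $\ADL$ holds if $\aleph_\omega$ is a strong limit cardinal and $2^{\aleph_\omega}>\aleph_{\omega_1}$.
\end{thm}

Following \cite{GSS}, let $(*)_\kappa$ say that there is a continuous increasing sequence $(\kappa_j : j<\cf(\kappa))$ of singular cardinals, cofinal in $\kappa$, with $\max\pcf\{\kappa_j^+ : j<i\}=\kappa_i^+$ for all limit ordinals $i$.

\begin{thm}\label{general}
Let $\kappa$ be a singular cardinal of cofinality $\chi>\omega$ with $2^\chi<\kappa$. If $(*)_\kappa$ fails, then $\ADL$ holds.
\end{thm}

Theorem \ref{main} is a consequence of this. Under (A), let $\kappa=\aleph_{\omega_1}$. For any sequence as above, $\{\kappa_j^+ : j<\omega_1\}$ is contained in $\pcf\{\aleph_n : n<\omega\}$. By localization, some countable subset of it has a possible cofinality above $\kappa$ (\cite[Theorems 5.1 and 6.10]{BM}). So $(*)_\kappa$ fails. Under (B), $\kappa$ is a strong limit cardinal, and $(*)_\kappa$ fails by \cite[Theorem 1.2]{GSS}.

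\bigskip
Fix $\kappa$ and $\chi$ as in the first sentence of Theorem \ref{general}. We use the fine structure of \cite{FSIT} and \cite{Out}. A {\em base} is a transitive set together with a wellorder of it. A base $c$ is {\em above} $b$ if $b\in c\cup\{c\}$. Premice are built over bases, and they are $\omega$-small, hence tame, unless we say otherwise. We change the base freely at strong cutpoints, and we mostly suppress degrees.

A premouse is {\em iterable} if it is $(\omega_1,\lambda^++1)$-iterable for all $\lambda<\kappa$. It is {\em weakly iterable} if its elementary substructures of size at most $\aleph_1$ are $(\omega_1,\omega_2+1)$-iterable. It is {\em countably iterable} if its countable elementary substructures are $(\omega_1,\omega_1+1)$-iterable. These are the starred games of \cite{Schl}, with drops allowed between rounds. By \cite{Schl}, a unique strategy for normal trees extends to such stacks. We write $\Lp(a)$ for the stack of all iterable sound $a$-premice which project to $a$, and $\Lpc(a)$ for the stack of the countably iterable ones.

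An {\em operator} $F$ is a mouse operator which relativizes well, or an iteration strategy with hull condensation. We use $F$-premice up to $M_1^{F,\#}$ as in \cite{PFA} and \cite{CMI}. Their countable hulls are iterated relative to the pullback of $F$.

A {\em local universe} is a transitive model $W\in H_\kappa$ of $\mathsf{ZFC}^-$ whose largest cardinal $\Omega$ is inaccessible in $W$, together with an amenable normal $W$-ultrafilter on $\Omega$. We require that $W$ contain $H_{\omega_2}$ and a strategy for each $(\omega_1,\omega_1+1)$-iterable countable premouse or phalanx. The existence of an embedding of a countable structure is absolute, so $W$ is correct about countable iterability.

We quote two results. As is usual in core model inductions, the first is needed for tame premice and for $F$-premice, and not just in its original $1$-small form (cf.~\cite{More}, \cite{PFA}, \cite{CMI}).

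\begin{thm}\label{K} {\em (\cite{CMIP}, \cite{More}, \cite{ANS}, \cite{MSS}, \cite{MS})}
The following hold in a local universe, for every base $a\in V_\Omega$.

{\rm (a)} The tame levels of the $K^c(a)$-construction are countably iterable. If all levels are tame, then $K^c(a)$ computes $\alpha^+$ correctly for almost all $\alpha<\Omega$. Every $(\Omega+1)$-iterable weasel with this property is universal.

{\rm (b)} If $K^c(a)$ is $(\Omega+1)$-iterable and has no Woodin cardinal, then $K(a)$ exists. It computes the successors of singular cardinals above $|a|$. For each successor cardinal $\tau>|a|$, $K(a)|\tau$ is given by a recursion over $H_\tau$ with fixed first order clauses. For each $\Omega_0<\Omega$ there is a soundness witness, that is, an iterable weasel $W_0$ in which $\Omega$ is thick and every element of $W_0|\Omega_0$ is definable from members of $a$ and of any given thick class.
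\end{thm}

The second result is the part of Steel's proof in \cite{PFA} which does not depend on his hypothesis. He uses the failure of square in order to verify its two assumptions. See \cite[Section 2]{ST} for this way of stating the induction.

\begin{thm}\label{cmi} {\em (\cite{PFA}, \cite{CMI})}
Consider the operators $F$ on $H_{\omega_2}$ of the following two kinds.

{\rm (1)} For all $c$ above a fixed base, $F(c)$ is the least $(\omega_2+1)$-iterable sound $c$-premouse which projects to $c$ and satisfies a fixed sentence about that base.

{\rm (2)} $F=\Sigma$ is an $\omega_2$-strategy with hull condensation for a premouse $N$, acting on trees based on $N|\delta$, where $\delta$ is the Woodin cardinal of $N$. If $b=\Sigma(\T)$, then either $b$ does not drop and $i_b(\delta)=\delta(\T)$, or $Q(b,\T)$ exists and is $(\omega_2+1)$-iterable above $\delta(\T)$.

Assume that each such $F$ extends to an operator on $H_\kappa$, and that for each extension the mice $M_n^{F,\#}(c)$, $n<\omega$, exist and are iterable on a cone of $c\in H_\kappa$. Then $\ADL$ holds in $V^{\mathrm{Col}(\omega,\omega_1)}$.
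\end{thm}

\bigskip
We begin with some lemmas on $Q$-structures. A {\em candidate} is a passive premouse $P$ with no largest cardinal and only finitely many Woodin cardinals, all of whose proper initial segments are countably iterable. Let $\delta$ be its height. A {\em $Q$-structure} for $P$ is a sound $P$-premouse $Q$ which is the first level over which one can define a new bounded subset of $\delta$ or a failure of the Woodinness of $\delta$. There is at most one countably iterable $Q$-structure, and we call it $Q(P)$. We let $n(Q)$ be the least $n$ such that $\delta$ is $r\Sigma_{n+1}$-singular over $Q$, and $n(Q)=\omega$ if there is no such $n$.

A {\em window} is a candidate $P\in H_\kappa$ for which $Q(P)$ does not exist. A window is {\em strict} if it has no Woodin cardinal and its proper initial segments are iterable. It is {\em large} if $\cf(\delta)\geq\omega_2$ and its proper initial segments are weakly iterable.

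We shall use interpolation in the following form. Let $Y$ be a substructure of $Q$ with collapse $\bar Q\trianglerighteq\bar P$. Suppose that the map $\bar P\to P$ factors through a cofinal map $\sigma\colon\bar P\to P'$. The {\em interpolant} over $P'$ is $\Ult_n(\bar Q,\sigma)$, formed with $r\Sigma_n$ functions whose domains are in $\bar P$. It embeds weakly into $Q$. The ultrapower map is $r\Sigma_{n+1}$-elementary. Hence, if $Y\prec Q$ and $n=n(Q)$, the interpolant is a $Q$-structure for $P'$. The next lemma shows that this ultrapower is defined.

\begin{lemma}\label{interp}
Let $P$ be a candidate of height $\delta$ over $a$, let $Q=Q(P)$, and let $n=n(Q)$. As an $a$-premouse, $Q$ satisfies $\rho_n(Q)\geq\delta$, and it is countably $n$-iterable if $\cf(\delta)>\omega$.
\end{lemma}

\pf Let $m<n$ with $\rho_m(Q)\geq\delta$, and let $A\subseteq\beta<\delta$ be $r\Sigma_{m+1}$ in $q$. We may take $\beta$ above the Woodin cardinals of $P$. The $r\Sigma_{m+1}$ hull of $P|\beta\cup\{q\}$ meets $\delta$ in a bounded set, with supremum $\eta$ say. Its interpolant over $P|\eta$ defines $A$ and is countably iterable above $\eta$. No proper level of it kills the Woodinness of $\eta$. Its core over $P|\eta$ is therefore an initial segment of $Q(P|\eta)\lhd P$. So $A\in P$.

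If $\cf(\delta)>\omega$ and $Y\prec Q$ is countable and large enough, then $Y$ embeds into its interpolant over $P|\sup(Y\cap\delta)$. This interpolant is a proper initial segment of $P$. \eop

Let $\theta$ be large. We call $X\prec H_\theta$ {\em approachable of size $\lambda$ and length $\varepsilon$} if $X$ is the union of a continuous $\in$-chain $(X_\xi : \xi<\varepsilon)$ of elementary substructures of size $\lambda$, where $\lambda+1\subseteq X_0$ and $\varepsilon\leq\lambda$ is regular and uncountable. Given $X$, we let $\pi$ invert its collapse and write $\bar x=\pi^{-1}(x)$.

The next lemma is a form of Jensen's frequent extension argument (cf.~\cite{MS}).

\begin{lemma}\label{lift}
Let $X$ be approachable, and let $P\in X$ be a candidate in which $X$ is cofinal. If $Q(\bar P)$ exists, then so does $Q(P)$.
\end{lemma}

\pf Let $R=Q(\bar P)$ and $n=n(R)$. Call a structure bad if some countable structure which is not an $(\omega_1,\omega_1+1)$-iterable premouse embeds weakly into it. It suffices to show that $\Ult_n(R,\pi)$ is not bad.

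A witness to badness involves only countably many functions. Pick a countable $Y\prec R$ containing their parameters, and pick $\xi$ with $\{P\}\cup\pi''(Y\cap\bar P)\subseteq X_\xi$. Let $\pi_\xi\colon P_\xi\to P$ invert the collapse of $X_\xi\cap P$. Let $P'\trianglelefteq P_\xi$ be the initial segment in which the image of $Y\cap\bar P$ is cofinal, and let $R'$ be the interpolant over $P'$. It embeds into $R$, so $R'=Q(P')\in X$.

Now $\Ult_n(R',\pi_\xi)$ contains the witness, so it is bad. By elementarity there is a witness in $X$. Hence $\Ult_n(R',\pi^{-1}\circ\pi_\xi)$ is bad. But this is again an interpolant between $Y$ and $R$, and $R$ is not bad. \eop

The same proof, with collapsing levels in place of $Q$-structures, shows:
\begin{equation}\label{liftLp}
\mbox{if $c\in X$ and $X$ is cofinal in $\Lpc(c)$, then $\pi^{-1}(\Lpc(c))=\Lpc(\bar c)$.}
\end{equation}

For hulls which are not cofinal the situation is the opposite. The following argument comes from the study of mutual stationarity in $L$ in \cite{FM}.

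\begin{lemma}\label{tight}
Let $P\models\mathsf{ZFC}$ be a candidate over $a$ whose height $\delta$ has cofinality at least $\omega_2$. Let $X$ be approachable of size $\aleph_1$ with $P\in X$. Then $Q(\bar P)$ exists. As an $\bar a$-premouse it has a near $m$-embedding into a proper initial segment of $P$, where $m$ is least with $\rho_{m+1}(Q(\bar P))\leq\bar\delta$.
\end{lemma}

\pf Let $\eta=\sup(X\cap\delta)$ and $\eta_\xi=\sup(X_\xi\cap\delta)\in X$. Let $S=Q(P|\eta)\lhd P$ and $n=n(S)$. Let $Z$ be the $r\Sigma_{n+1}$ hull in $S$ of $X\cap P$ together with the standard parameters of $S$.

We show that $Z\cap P|\eta=X\cap P$. Let $z\in P|\eta$ be the value of one of the Skolem terms at $x\in X\cap P$. Pick a countable $Y\prec S$ with $x,z\in Y$ and $\sup(Y\cap\eta)=\eta_\xi$ for some $\xi$. The interpolant over $P|\eta_\xi$ is $Q(P|\eta_\xi)$, which belongs to $X$. The same term has the value $z$ there. So $z\in X$.

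The collapse of $Z$ therefore extends $\bar P$. If $n=\omega$, it is $Q(\bar P)$ by elementarity. Let $n<\omega$. There is $\beta\in X\cap\eta$ such that the hull of $P|\beta$ and the standard parameters is cofinal in $\eta$. For each $\gamma\in X\cap\eta$, it is an $r\Sigma_{n+1}$ statement that this hull meets $(\gamma,\eta)$. So the collapse of $Z$ singularizes $\bar\delta$, and its core over $\bar P$ is $Q(\bar P)$. \eop

Call $M$ {\em simple} if it is of one of three kinds: $M$ is sound and projects to its base; or $M$ is passive, with a largest cardinal and no Woodin cardinal; or $M=Q(P)$ for some $P$ without Woodin cardinals, viewed over the base of $P$ at degree $n(M)$. For a normal tree $\T$ on such an $M$, every cofinal wellfounded branch $b$ has a $Q$-structure $Q(b,\T)$, and this structure determines $b$. We call $\T$ {\em correct} if the $Q$-structures at its limit stages are countably iterable. The descent in (c) below is an idea of Steel's (cf.~\cite{More}).

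\begin{lemma}\label{correct}
Let $M\in H_\kappa$ be simple and countably iterable.

{\rm (a)} The models of a correct tree $\T$ on $M$ are countably iterable, and they are weakly iterable if $M$ is. If $\T$ has limit length and $Q(M(\T))$ exists, then $\T$ has a unique correct cofinal branch.

{\rm (b)} If $M$ is not iterable, then $M(\T)$ is a window for some correct $\T$.

{\rm (c)} If $M$ is not iterable, then there is a strict window over a base above that of $M$.

If $M$ is weakly iterable, the windows in {\rm (b)} and {\rm (c)} are large.
\end{lemma}

\pf Collapse a countable hull, or a hull of size $\aleph_1$ if $M$ is weakly iterable. Then $\bar\T$ follows the strategy of $\bar M$, so its models inherit strategies. If $Q(M(\T))$ exists, its collapse is the $Q$-structure of the branch which the strategy chooses. By absoluteness and uniqueness, this branch lies in the collapsed hull. This proves (a), and (b) follows.

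Suppose that $M$ is weakly iterable and that $\cf(\delta(\T))\leq\omega_1$. An approachable $X$ of size $\aleph_1$ is then cofinal in $M(\T)$, and the strategy of $\bar M$ provides $Q(M(\bar\T))$. By Lemma \ref{lift}, $M(\T)$ is not a window. So the window in (b) is large.

For (c), view $M(\T)$ as a premouse over its last Woodin cardinal, if it has one. If it is not strict, it has a simple proper initial segment which is not iterable, and we apply (b) to that segment. This cannot go on forever. Otherwise a countable hull of the whole sequence would give a stack by the strategy of $\bar M$ with infinitely many drops. \eop

We next isolate what the failure of $(*)_\kappa$ says about premice. A {\em section} of a set $A\subseteq\nu$ is a set $\{\beta : \langle\alpha,\beta\rangle\in A\}$ with $\alpha<\nu$, where $\langle\ ,\ \rangle$ is G\"odel pairing.

A candidate $N$ is {\em narrow} if there are a continuous increasing sequence $(\nu_j : j<\chi)$ of limit cardinals of $N$, cofinal in $N$, and ordinals $\zeta_j<\nu_j^{+N}$, such that:
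\begin{itemize}
\item $\cf(\nu_j^{+N})>\chi$ for all $j$;
\item every club $C\subseteq\chi$ has a limit point $i$ such that each $A\in N$ satisfies $A\cap\nu_j\in N|\zeta_j$ for cofinally many $j\in C\cap i$.
\end{itemize}

An ordinal $\nu$ is {\em overlapped} on a branch of a normal tree if $\crit(E)<\nu<\nu(E)$ for some extender $E$ used on that branch. We need two elementary facts. The first is the usual representation of the branch model by functions and generators. The second is Claim 1 of \cite{Sch}; it holds because the intervals $[\crit(E),\nu(E))$ along a branch are pairwise disjoint.
\begin{itemize}
\item[(G1)] Let $i\colon M\to R$ be a branch embedding of degree $n$. Let $\beta<\rho_n(M)$ be a cardinal of $M$, and let $\nu\leq i(\beta)$ be a cardinal of $R$ which is not overlapped. Then every subset of $\nu$ in $R$ is a section of $i(A)\cap\nu$ for some $A\subseteq\beta$ in $M$.
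\item[(G2)] If $\cf(\nu)=\chi$ and no $E$ on the branch has $\crit(E)<\nu\leq\nu(E)$, then club many ordinals below $\nu$ are not overlapped.
\end{itemize}

\begin{lemma}\label{up}
Let $N$ be narrow, and let $e$ be the embedding of a normal iteration of $Q(N)$ which does not drop. Let $\nu_j^*=\sup e''\nu_j$, and let $N^*$ be the last model cut off at $\sup_j\nu_j^*$. Then $N^*$ is narrow. Every subset of $\nu_j^*$ in $N^*$ is a section of $e(A)\cap\nu_j^*$ for some $A\subseteq\nu_j$ in $N$.
\end{lemma}

\pf If $E$ is used on the branch and $\crit(E)\leq e(\beta)$, then $\nu(E)\leq e(\beta)$. So $\nu_j^*$ is not overlapped, and (G1) gives the second assertion.

For $\zeta<\nu_j^{+N}$ there is a set $D\subseteq\nu_j$ in $N$ which has every $A\subseteq\nu_j$ in $N|\zeta$ among its sections. The sections of $e(A)\cap\nu_j^*$ for these $A$ are sections of sections of $e(D)\cap\nu_j^*$. They therefore lie in $N^*|\zeta^*$ for a least $\zeta^*<(\nu_j^*)^{+N^*}$. The map $\zeta\mapsto\zeta^*$ is monotone and cofinal, so the cofinalities are preserved.

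Given $C$, take $i$ as for $N$. Let $A^*\subseteq\nu_i^*$ be a section of $e(A)\cap\nu_i^*$. For all large $j<i$, $A^*\cap\nu_j^*$ is a section of $e(A\cap\nu_j)\cap\nu_j^*$. So it lies in $N^*|\zeta_j^*$ whenever $A\cap\nu_j\in N|\zeta_j$. \eop

\begin{lemma}\label{down}
Let $N$ be narrow of height $\delta$. Let $\T$ be a normal tree on a weasel, or on a sound premouse which projects to its base. Suppose that all extenders of $\T$ have length less than $\delta$, and that its last model $R$ agrees with $N$ below $\delta$.

{\rm (a)} No initial segment of $R$ of height at least $\delta$ projects below $\delta$. In particular $R$ is a weasel and the main branch does not drop.

{\rm (b)} If $\xi$ is on the main branch and $\mu=\crit(i_{\xi,\infty})$, then $i_{\xi,\infty}(\mu)<\delta$.
\end{lemma}

\pf If (a) or (b) fails, we shall find a club $C\subseteq\chi$, a limit ordinal $\rho$, and sets $A_\gamma\subseteq\delta$ for $\gamma<\rho$ which are amenable to $N$, such that:
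\begin{quote}
for $j\in C$, every $x\subseteq\nu_j$ in $N$ is a section of $A_\gamma\cap\nu_j$ for all sufficiently large $\gamma<\rho$.
\end{quote}
This is impossible. As $\cf(\nu_j^{+N})>\chi$, it implies that $\cf(\rho)>\chi$. Pick $x_j\subseteq\nu_j$ in $N\setminus N|\zeta_j$. A single $\gamma$ then works for all the $x_j$. So $A_\gamma\cap\nu_j\notin N|\zeta_j$ for every $j\in C$, and $N$ is not narrow.

Suppose that (a) fails. Let $(S,n)$ be least with $S\trianglelefteq R$ of height at least $\delta$ and $\rho_{n+1}(S)<\delta$. Let $h$ be the $r\Sigma_{n+1}$ Skolem function of $S$ with the standard parameter. Either $S$ is $(n+1)$-sound, or $S=R$ is an iterate of its core along the main branch. In both cases, using (G2) in the second, there are club many $j$ such that every $x\subseteq\nu_j$ in $N$ is $h(\alpha)\cap\nu_j$ for some $\alpha<\nu_j$. For $\gamma<\rho=\rho_n(S)$, let $h_\gamma$ be the part of $h$ which is verified by stage $\gamma$. Put
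$$A_\gamma=\{\langle\alpha,\beta\rangle<\delta : \beta\in h_\gamma(\alpha)\}.$$
The bounded parts of $A_\gamma$ lie in $S$, and hence in $N$.

Suppose that (a) holds and (b) fails at $\xi$. For $\gamma<\rho=\mu^{+M_\xi}$, choose $B_\gamma\subseteq\mu$ in $M_\xi$ such that the sections of every $A\subseteq\mu$ in $M_\xi|\gamma$ occur among the sections of $B_\gamma$, with indices $\langle\alpha_A,\alpha\rangle$ for a fixed $\alpha_A<\mu$. Put $A_\gamma=i_{\xi,\infty}(B_\gamma)\cap\delta$, and apply (G1) and (G2). \eop

\begin{lemma}\label{full}
Let $N\in H_\kappa$ be a narrow $a$-premouse without Woodin cardinals. If $Q(N)$ exists and is iterable as an $a$-premouse, then $\Lpc(a)\trianglelefteq N$.
\end{lemma}

\pf Otherwise some $M\lhd\Lpc(a)$ which projects to $a$ is not an initial segment of $N$. Compare $M$ with $Q(N)$. The second side supplies $Q$-structures, so Lemma \ref{correct}(a) supplies branches for the first. By the choice of $M$, the $Q(N)$-side does not drop, and its last model is an initial segment of the other. Let $N^*$ be as in Lemma \ref{up}. Cut off the tree on $M$ before the first extender whose length is at least the height of $N^*$. The resulting tree contradicts Lemma \ref{down}(a). \eop

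These lemmas hold for $F$-premice with the same proofs.

We can now describe the proof of Theorem \ref{general}. The failure of $(*)_\kappa$ yields $M_1^{F,\#}$ only for operators which are defined on all of $H_\kappa$. The operators of Theorem \ref{cmi} are defined on $H_{\omega_2}$, and the difficulty is to extend them. We first show that there are windows above every base. We then show that there is no infinite tower of large windows, so that eventually all windows have cofinality at most $\omega_1$. Small hulls are therefore cofinal in them, and by Lemma \ref{lift} these hulls compute $\Lp$ correctly. This will let us extend the operators.

\bigskip
\noindent{\sc Proof} of Theorem \ref{general}. Assume that $(*)_\kappa$ and $\ADL$ both fail. By Woodin's theorem (\cite[Section 7]{Out}), a countably iterable premouse which is not $\omega$-small yields $\ADL$. So none of our constructions can reach such a premouse. Fix a continuous increasing sequence $(\kappa_j : j<\chi)$ of singular cardinals above $2^\chi$ which is cofinal in $\kappa$.

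\claim{Claim 1} If $K$ is a candidate of height $\kappa$ with $\kappa_j^{+K}=\kappa_j^+$ for all large $j$, then $K$ is narrow. If $N\in X$ is narrow, where $X$ is approachable of size at least $2^\chi$ and length greater than $\chi$, then $\bar N$ is narrow.

\pf We may discard an initial segment of the sequence. For $A\in K$, let $f_A(j)<\kappa_j^+$ be least with $A\cap\kappa_j\in K|f_A(j)$. For a limit ordinal $i<\chi$ there are at most $\kappa_i^+$ functions $f_A\rest i$. Let $J_i$ be the ideal of those $d\subseteq i$ with $\max\pcf\{\kappa_j^+ : j\in d\}\leq\kappa_i^+$. The product $\prod_{j<i}\kappa_j^+$ is $\kappa_i^{++}$-directed modulo $J_i$ (\cite{AM}). So some $g_i$ bounds all these functions modulo $J_i$. Let $\zeta_j=\sup_i g_i(j)<\kappa_j^+$.

Let $C$ be a club. Since $(*)_\kappa$ fails, there is a least limit point $i$ of $C$ with $C\cap i\notin J_i$. By minimality, every bounded subset of $C\cap i$ is in $J_i$. So each $f_A$ is at most $\zeta_j$ at cofinally many $j\in C\cap i$.

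The second assertion follows by elementarity. All clubs of $\chi$ are in $X$, and the cofinality of $X\cap\nu_j^{+N}$ is either $\cf(\nu_j^{+N})$ or the length of $X$. \eop

\claim{Claim 2} Let $K$ be a premouse or $F$-premouse of height $\kappa$ with iterable proper initial segments and no total extenders. Suppose that all large $\kappa_j$ are strong cutpoints of $K$. Then $\kappa_j^{+K}<\kappa_j^+$ for cofinally many $j$.

\pf Otherwise $K$ is narrow. Take $\lambda=\kappa_j$ large and $X\ni K$ approachable of size $\lambda$ and length $\chi^+$. Then $\bar K$ is narrow over $K|\lambda$ and is its own $Q$-structure. Lemma \ref{full} gives $K|\lambda^+\trianglelefteq\bar K$, although $\bar K$ has size $\lambda$. \eop

The next claim takes the place of the stable core model and the covering argument of \cite{GSS}. It concerns either ordinary premice or $F$-premice. In the latter case $F$ is an operator on $H_\kappa$ which has a parameter of size at most $\aleph_1$, or else is the strategy of a level of some $\Lp(a)$ that projects to $a$.

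\claim{Claim 3} No base $b\in H_\kappa$ has both of the following properties.
\begin{itemize}
\item[(i)] There is no window over $b$.
\item[(ii)] Every sufficiently large base $B\in H_\kappa$ lies in a local universe $W_B$ such that: $W_B$ is closed under $P\mapsto Q(P)$ for candidates over $b$; every subset of $B$ in $W_B$ lies in $\Lpc(B)$; and in $W_B$, no countably iterable $b$-weasel which computes almost all successors has a Woodin cardinal.
\end{itemize}

\pf Suppose that $b$ has them. By the proof of Lemma \ref{correct}(a), together with the weak compactness of $\Omega$, the weasels mentioned in (ii) are $(\Omega+1)$-iterable in $W_B$. So $K(b)$ exists in $W_B$.

\medskip
{\it Step 1: a narrow premouse over $b$.} Let $\tau<\kappa$ be a large successor cardinal. Let $Y\prec H_\theta$ be the union of a continuous chain of length $\tau$ of structures of size less than $\tau$, all of whose proper initial segments are in $Y$. Let $B$ be $Y\cap H_\tau$, with a wellorder of type $\tau$ whose proper initial segments are in $Y$.

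A bounded subset of $\tau$ in $W_B$ lies in a level of $\Lpc(B)$. Collapsing a hull of that level, we see that it lies in $\Lpc(B')$ for a proper initial segment $B'$ of $B$. This stack is a member of $Y$ of size at most $\tau$, and hence a subset of $Y$. So $H_\tau^{W_B}=Y\cap H_\tau$.

By elementarity, the recursion of Theorem \ref{K}(b), carried out in $V$, produces $K(b)^{W_B}|\tau$. This applies as well to the smaller successor cardinals. Thus these premice cohere as $\tau$ varies. Their union $K$ has no Woodin cardinal and computes $\kappa_j^+$ for all large $j$, so it is narrow.

Let $\mu=2^\chi$. Collapse $K$ by an approachable hull of length $\mu^+$ and size less than $\kappa$ which includes $b$. We get a narrow $b$-premouse $N_1\in H_\kappa$, with witnessing cardinals $\nu^1_j$ whose successors in $N_1$ have cofinality greater than $\mu$. By (i) and Lemmas \ref{interp} and \ref{correct}, $Q_1=Q(N_1)$ exists and is iterable over $b$.

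\medskip
{\it Step 2: a small base.} Let $X\ni N_1$ be approachable of size $\mu$ and length $\chi^+$. Then $X$ is closed under $\chi$-sequences. Write $N_0$, $Q_0$, $\nu_j^0$ for the collapses of $N_1$, $Q_1$, $\nu_j^1$. As $\cf(\nu^1_j)\leq\chi$ for limit $j$, the map $\pi$ is continuous at $\nu_j^0$ for these $j$. By Claim 1 and Lemma \ref{full}, $\Lpc(\bar b)\trianglelefteq N_0$.

Work in some $W_B$ which contains $Q_1$ and $\pi\rest Q_0$. Every subset of $\bar b$ in $K^c(\bar b)$ lies in $N_0$. So we may form the ultrapower of $K^c(\bar b)$ by the extender derived from $\pi$, using functions on $\bar b^{<\omega}$. This extender is countably complete. The ultrapower is therefore a countably iterable $b$-weasel, and it computes almost all successors. So it is iterable and has no Woodin cardinal, and the same is true of $K^c(\bar b)$. (For $F$-premice, the construction over $\bar b$ cannot reach $M_1^\#$, as that mouse would be a level of $N_0$.) Hence $K(\bar b)$ exists. Let $W_0$ be a soundness witness over $\bar b$ for an inaccessible $\Omega_0$ above $B$.

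\medskip
{\it Step 3: a comparison.} Compare $W_0$ with $Q_0$. By universality, the tree $\U$ on $Q_0$ gives an embedding $e_0$. Let $N^*$ and $\nu_j^*$ be as in Lemma \ref{up}, and let $\delta^*$ be the height of $N^*$. Cut off the tree on $W_0$ before the first extender of length at least $\delta^*$. By Lemma \ref{down} we get an embedding $i\colon W_0\to R$, where $\delta^*$ is a cardinal of $R$ and $N^*=R|\delta^*$. Moreover,
\begin{equation}\label{D}
\forall\alpha<\delta^*\ \exists f\in W_0|\Omega_0\ \exists a\in[\alpha]^{<\omega}\quad \alpha\leq i(f)(a)<\delta^*.
\end{equation}
Indeed, if $\crit(E)\leq\alpha<\nu(E)$ for an extender $E$ applied to $M_\xi$ on the main branch, then $i_{\xi,\infty}(\crit(E))$ has this form, by Lemma \ref{down}(b). Otherwise $\alpha$ itself has it.

\medskip
{\it Step 4: lifting.} Copy $\U$ to a tree $\pi\U$ on $Q_1$. Let $e_1$ be its embedding and $\pi^*$ the last copy map, so that $\pi^*e_0=e_1\pi$.

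The map $\pi^*$ is countably complete. To see this, let $Y$ be a countable elementary substructure containing all these objects. By the closure of $X$, there is an elementary map $Y\cap Q_1\to Q_0$ which inverts $\pi$ on $Y\cap Q_0$. By induction on $\alpha\in Y$, the shift lemma gives maps $Y\cap M^{\pi\U}_\alpha\to M^\U_\alpha$ which invert the copy maps.

Let $\tilde\pi\colon R\to R'$ be the ultrapower of $R$ by $\pi^*\rest N^*$. Let $\pi^0\colon W_0\to W_1$ be the ultrapower formed as in Step 2. Both $R'$ and $W_1$ are countably iterable $b$-weasels which compute almost all successors. They coiterate without drops to a common weasel, with maps $k\colon R'\to S$ and $i'\colon W_1\to S$. Put $\sigma=k\tilde\pi$. The maps $i'\pi^0$ and $\sigma i$ agree on $\bar b$ and on a thick class. Hence
\begin{equation}\label{comm}
i'\pi^0=\sigma i\quad\mbox{on }W_0|\Omega_0.
\end{equation}

Let $\delta'=\sup\sigma''\delta^*$. Suppose that an extender $E$ used in $i'$ had $\crit(E)<\delta'\leq\nu(E)$. Apply (\ref{D}) to the least $\alpha$ with $\sigma(\alpha)\geq\crit(E)$. By (\ref{comm}), the ordinal $i'(\pi^0(f))(\sigma(a))$ would lie in $[\crit(E),\delta')$, with $\sigma(a)\subseteq\crit(E)$. But such an ordinal is in the range of the part of $i'$ which begins with $E$, and that range omits $[\crit(E),\nu(E))$.

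By (G2), we may therefore fix a large limit ordinal $j$ such that $\nu'=\sup\sigma''\nu_j^*=\sup(ke_1)''\nu_j^1$ is not overlapped on the branch of $i'$.

\medskip
{\it Step 5: counting.} Let $x\subseteq\nu'$ be in $S$. By (G1) and the definition of $W_1$, $x$ is a section of $i'\pi^0(A)\cap\nu'$ for some $A\in W_0|\Omega_0$. By (\ref{comm}), this set is $\sigma(i(A)\cap\nu_j^*)\cap\nu'$. By Lemma \ref{up}, $i(A)\cap\nu_j^*$ is a section of $e_0(A_0)\cap\nu_j^*$ for some $A_0\subseteq\nu_j^0$ in $N_0$.

The successor of $\nu_j^1$ in $N_1$ has cofinality greater than $|X|$. So all the sets $\pi(A_0)$ are sections of one set $D\subseteq\nu_j^1$ in $N_1$. Since $\sigma e_0=ke_1\pi$, it follows that $x$ is obtained from $ke_1(D)\cap\nu'$ by taking sections three times. Thus $S$ thinks that $\nu'$ has only $\nu'$ subsets, which is absurd. \eop

\claim{Claim 4} For $F$ as above, $M_n^{F,\#}(b)$ exists and is iterable for all $b\in H_\kappa$ above the parameter of $F$. Here $n\leq 1$, and $n$ is arbitrary if the parameter has size at most $\aleph_1$.

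\pf By Claim 2, $L^F_\kappa[B]$ fails to compute the successor of some singular cardinal above $|B|$. So $F^\#(B)$ exists for all $B$, by Jensen's covering lemma. It provides a local universe $W_B$. If $M_1^{F,\#}(b)$ did not exist, every candidate $P$ over $b$ would have its $Q$-structure in $L^F[P]$. Then $b$ would satisfy (i) and (ii) of Claim 3. For larger $n$, apply this to the operator $M_{n-1}^{F,\#}$. \eop

In particular $H_\kappa$ is closed under sharps. From now on premice are ordinary premice, unless we say otherwise.

\claim{Claim 5} If $c\in H_\kappa$ and $a\in J_1(c)$ are bases, then $\Lp(a)\subseteq\Lp(c)$.

\pf Let $R\lhd\Lp(a)$ project to $a$, and let $\Sigma$ be its strategy. Let $M$ be $M_1^{\Sigma,\#}$ over a base containing $c$ and $R$, and let $\delta$ be its Woodin cardinal. Let $C$ be the fully backgrounded construction of $M|\delta$ over $c$, and let $C'$ be that of $C$ over $a$.

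The extenders of $C$ which serve as backgrounds for $C'$ are restrictions of extenders of $M$. Conversely, extenders of $M$ which witness that $\delta$ is Woodin for a set coding $C$ and $C'$ restrict to extenders of $C$ (\cite[Section 11]{FSIT}). These are the two facts used in the proof that a backgrounded construction of Woodin height is universal (\cite[Section 11]{DM}). As $R$ is $(\delta+1)$-iterable in $M$, it cannot iterate past $C'$. So $R\lhd C'$, and $R\in C$. Finally, $C$ is iterable and $R$ is coded by a subset of $c^{<\omega}$. Hence $R\in\Lp(c)$. \eop

\claim{Claim 6} For every base $b\in H_\kappa$ there is a strict window over a base above $b$.

\pf Suppose that $b$ is a counterexample. By Lemma \ref{correct}(c), all simple countably iterable premice in $H_\kappa$ over bases above $b$ are iterable. So $\Lp=\Lpc$ above $b$. There is no window at all above $b$, since a window would be strict over its last Woodin cardinal. We verify (ii) of Claim 3.

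Given $B$, let $W^0=B$ and $W^{\xi+1}=\Lp(W^\xi)$, taking unions at limits, until we reach a structure $W$ of height $\kappa$. No level adds a new subset of an earlier $W^\xi$ after stage $\xi+1$, since the core of the first such level would be in $\Lp(W^\xi)$. So $W$ is a premouse to which Claim 2 applies. Pick a singular $\nu>|B|$ with $\nu^{+W}<\nu^+$. Then $\cf(\nu^{+W})<\nu$. Let $X\supseteq B$ be approachable of size less than $\nu$ and cofinal in $\nu^{+W}$.

By (\ref{liftLp}), $\Lp(\bar W|\bar\nu)\trianglelefteq\bar W$. By Claim 5, $\bar W$ then contains all of $\Lp(\bar W^\xi)$ for each stage $\xi$ below $\bar\nu$. So $\bar W^\xi=W^\xi$ at these stages, by induction. With $\Omega=\crit(\pi)$, the ultrafilter derived from $\pi$ is therefore amenable to $W|\Omega^{+W}$. This is our $W_B$. It is closed under $P\mapsto Q(P)$ above $b$ by Claim 5.

Let $K'$ be a countably iterable $b$-weasel of $W_B$ which computes almost all successors. If $K'$ had infinitely many Woodin cardinals, then by $\omega$-smallness it would be constructible from one of its proper initial segments. This is impossible, as $W|\Omega$ is closed under sharps. If $K'$ had a largest Woodin cardinal $\delta$, then $K'$ and $Q(K'|\delta)$ would both be iterable above $\delta$ in $W_B$. The second would iterate past the first, contrary to universality.

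So (ii) holds, and we have contradicted Claim 3. \eop

\claim{Claim 7} If there is a large window over a base above $y$, then there is a large window over $y$.

\pf Let $P$ be the given window, of height $\delta$, and let $C$ be the fully backgrounded construction of $P$ over $y$. The proper initial segments of $C$ inherit weak iterability from those of $P$. By Claim 5, $\Lp(C)\subseteq\Lp(P)$. So by \cite[Section 11]{FSIT} and Lemma \ref{interp}, $C$ has no iterable $Q$-structure.

If $C$ is a window, we are done. Otherwise $Q=Q(C)$ exists and is not iterable over $C$. By Lemma \ref{tight}, $Q$ is weakly iterable even as a $y$-premouse. Lemma \ref{correct}(b) gives a correct tree $\T$ on $Q$ above $\delta$ such that $M(\T)$ is a large window over $C$. The collapses of $\T$ follow the strategies for the hulls of $Q$ as a $y$-premouse. So $M(\T)$ is also a large window over $y$. \eop

\claim{Claim 8} There is a base $y\in H_\kappa$ over which there is no large window.

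\pf Otherwise we may choose a large window $P_0$ over $\emptyset$, and for each $k<\omega$ a large window $P_{k+1}$ over $N_k=\Lpc(P_k)$. Let $\delta_k$ be the height of $P_k$. No level of $P_{k+1}$ defines a new subset of $\delta_k$, since the core of the first such level would be in $N_k$. So $N=\bigcup_kP_k$ is a premouse in which each $\delta_k$ is Woodin and a strong cutpoint. As $\chi>\omega$, we have $N\in H_\kappa$, and $N^\#$ exists.

Let $X$ be approachable of size $\aleph_1$ and contain this sequence. By Lemma \ref{tight}, $Q(\bar P_k)$ exists, and it is not a proper level of $\bar N_k$. Let $R_k$ be the least level with $\bar N_k\trianglelefteq R_k\trianglelefteq Q(\bar P_k)$ which projects to or below $\bar\delta_k$. Let $n_k$ be least with $\rho_{n_k+1}(R_k)\leq\bar\delta_k$. Then $R_k$ defines a set $A_k\subseteq\bar\delta_k$ which is not in $\bar N$. By Lemma \ref{tight} again, $R_k$ is $(\omega_1,\omega_2+1)$-iterable at degree $n_k$ over the base of $\bar P_k$.

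We build a stack on $R_0$ with models $S_k$, together with near $n_k$-embeddings $j_k\colon R_k\to S_k$. Let $j_0$ be the identity. Given $j_k$, compare $R_k$ with $R_{k+1}$, using for $R_k$ the strategy pulled back by $j_k$. The two premice agree through $\bar N_k$, so the comparison is above $\bar\delta_k$.

Since $A_k\notin R_{k+1}$, the $R_{k+1}$-side does not drop, and its last model $M_k$ is an initial segment of the last model of the $R_k$-side. If these last models are equal, then $n_{k+1}$ is at most the final degree on the $R_k$-side, because $\rho_{n_{k+1}}(M_k)>\bar\delta_k$. Let $e_k\colon R_{k+1}\to M_k$ be the iteration map. Copy the tree on $R_k$ to $S_k$, with last copy map $j_k'$. Let $S_{k+1}$ be the image of $M_k$, at degree $n_{k+1}$, and let $j_{k+1}=j'_ke_k$.

The stack has only finitely many drops. So for all $k\geq k_0$, say, the degree $n_k=n$ is constant and the $R_k$-side gives an embedding $i_k\colon R_k\to M_k$. Over the base $\bar P_k$, the premouse $R_k$ is sound and projects to that base. It is therefore the core of $M_k$, and hence of $R_{k+1}$. Let $\sigma_k\colon R_k\to R_{k+1}$ be the core embedding. It is the identity on $\bar P_k\cup\{\bar P_k\}$, and $e_k\sigma_k=i_k$.

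Let $R$ be the direct limit of the $R_k$ under the $\sigma_k$. The maps $j_k$ embed $R$ into the direct limit of the stack. So $R$ is a premouse, and it is $(\omega_1,\omega_2+1)$-iterable at degree $n$. It extends $\bar N$ and contains no further bounded subsets of $\bar N$. On the other hand, $A_{k_0}$ is $r\Sigma_{n+1}$ over $R$. By $\omega$-smallness, $R$ has no extenders above $\bar N$. Thus $R$ is the first level of $L(\bar N)$ which projects below the height of $\bar N$.

As $N^\#\in X$, some level of $L(N)$ projects below the height of $N$ as well. The first such level $Q$ belongs to $X$, and $\bar Q=R$. A failure of countable iterability for $Q$ would be witnessed in $X$, so there is none. Take $k$ such that $Q$ defines a new subset of $\delta_k$. The core of $Q$ over $P_k$ is then a level of $\Lpc(P_k)=N_k$, and so the new subset lies in $N$. This is a contradiction. \eop

\claim{Main Claim} (a) Let $X$ be approachable of size $\aleph_1$ with $\kappa\in X$. Then $\pi^{-1}(\Lp(c))=\Lp(\bar c)$ for every base $c\in X\cap H_\kappa$.

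(b) Every weakly iterable simple premouse in $H_\kappa$ is iterable.

\pf (a) Let $y\in X$ be as in Claim 8. By Claim 6 there is a strict window $P\in X$ over a base containing $c$ and $y$. By Claim 7 it is not large, so $X$ is cofinal in $P$. By Lemma \ref{lift}, $\bar P$ is a window. Hence $\Lp(\bar P)$ adds no bounded subsets to $\bar P$, and Claim 5 gives $\Lp(\bar c)\subseteq\bar P$. In particular every $M\lhd\Lp(\bar c)$ is in the domain of $\pi$, and this holds for every base $c\in X\cap H_\kappa$.

Let such an $M$ project to $\bar c$. Then $\pi(M)$ is countably iterable, since a counterexample in $X$ would embed into $M$. If $\pi(M)$ were not iterable, there would be a correct $\T\in X$ on it such that $M(\T)$ is a window. But $\bar\T$ follows the strategy of $M$, so $Q(M(\bar\T))$ is iterable. By what we have just shown, it is in the domain of $\pi$ and its image is countably iterable. That image would be $Q(M(\T))$. So $\pi(M)\lhd\Lp(c)$. The other inclusion follows by pulling back strategies.

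(b) Otherwise Lemma \ref{correct} gives a window $P$ which is both strict and large. Take $X\ni P$ as in (a). By Lemma \ref{tight}, $Q(\bar P)$ exists and is iterable. By (a), $Q(P)$ exists, a contradiction. \eop

We now verify the assumptions of Theorem \ref{cmi}. By Claim 4, it is enough to extend the operators. Below, $X$ ranges over the approachable structures of size $\aleph_1$ which contain the relevant objects. They form a stationary set.

Let $F$ be of kind (1), and let $c\in H_\kappa$ be above its base. By part (b) of the Main Claim, $F(\bar c)\lhd\Lp(\bar c)$. By part (a), $\Lp(c)$ has a corresponding level, and we take it to be $F(c)$. The extension relativizes well by elementarity.

Let $F=\Sigma$ be of kind (2). Let $\T\in H_\kappa$ be a tree on $N$ of limit length $\eta$ all of whose collapses $\T_X$ follow $\Sigma$, and put $b_X=\Sigma(\T_X)$. We need a cofinal branch $b$ of $\T$ which collapses to $b_X$ for cofinally many $X$. By hull condensation this then holds for all $X\ni b$. The branch $b$ is unique and wellfounded, and the extension of $\Sigma$ which it defines has hull condensation. There are three cases. The first two are standard.

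Suppose that $\cf(\eta)=\omega$. For each $X$, a cofinal subset of $\pi''b_X$ is contained in some $X_\xi\in X$. By Fodor's lemma, $X_\xi=Z$ is the same for stationarily many $X$. For these $X$, hull condensation shows that $b_X$ is generated by the image of $\Sigma(\T_Z)$. So the branch of $\T$ generated by that image is as required.

Suppose that $\cf(\eta)=\omega_1$. Then $\pi''b_X$ generates a cofinal branch $b$ of $\T$. Each $\T_X$ has only one cofinal branch, so $b$ is as required.

Suppose that $\cf(\eta)\geq\omega_2$, and let $\zeta=\sup(X\cap\eta)$. The set $X\cap\zeta$ contains a club in $\zeta$. So $b_X$ is the collapse of $[0,\zeta)_\T$, and the branch model of $b_X$ embeds into $M_\zeta^\T$, commuting with the iteration maps. If $b_X$ did not drop and sent $\delta$ to $\delta(\T_X)$, then by continuity at $\delta$ we would have $i^\T_{0,\zeta}(\delta)=\delta(\T\rest\zeta)$. This is impossible, since $\T$ is based on $N|\delta$ and continues past $\zeta$. So $Q(b_X,\T_X)$ exists and is $(\omega_2+1)$-iterable above $\delta(\T_X)$. By the Main Claim it lies in the domain of $\pi$. By absoluteness and uniqueness so does $b_X$, and $b=\pi(b_X)$ is a cofinal branch of $\T$. Again each $\T_X$ has only one cofinal branch, so $b$ is as required.

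By Theorem \ref{cmi}, $\ADL$ holds in $V[g]$, where $g$ is generic for $\mathrm{Col}(\omega,\omega_1)$. Since $2^{\aleph_1}<\kappa$ and $H_\kappa$ is closed under sharps, $\mathbb R^\#$ exists in $V[g]$. By a theorem of Woodin (\cite{SW}), $M_\omega^\#$ then exists in $V[g]$ and has a unique $\omega_1$-strategy. By homogeneity it belongs to $V$ and is $\omega_2$-iterable there. Hence $\ADL$ holds in $V$, contrary to our assumption. \eop

The consistency of (A), of (B), and of the failure of $(*)_\kappa$ is not decided by anything above. It would also be of interest to push the lower bound beyond $L(\mathbb R)$, for instance to a non-tame mouse. The proof of Claim 8 would have to change for this, since it uses $\omega$-smallness to identify $R$ as a level of $L(\bar N)$.

\end{document}
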